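\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb R}
\newcommand{\ee}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title[A short proof of the uniform log-Sobolev inequality]{A short proof of the uniform logarithmic Sobolev inequality for mean field particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillin, Liu, Wu and Zhang proved a log-Sobolev inequality for mean field Gibbs measures with non-convex confinement, uniformly in the number of particles, by appealing to Zegarlinski's theorem. We give a short direct proof. The test function is averaged repeatedly over the particle that carries the most Fisher information, and one quadratic form pays for all the entropy lost. The factor $(1-\gamma_0)^2$ in their constant improves to the optimal $1-\gamma_0$. We also prove the accompanying Poincar\'e inequality and the exponential convergence of the McKean--Vlasov equation.
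\end{abstract}

\maketitle

\section{Introduction}

The speed at which a reversible diffusion reaches its equilibrium $\mu$ is measured by the spectral gap $\lambda_1(\mu)$ and the log-Sobolev constant $\rho_{LS}(\mu)$. These are the largest constants such that
\[
\lambda_1(\mu)\Var_\mu(f)\le\int|\nabla f|^2d\mu,\qquad
\rho_{LS}(\mu)\Ent_\mu(f^2)\le2\int|\nabla f|^2d\mu
\]
for all $f\in C_b^1$, where $\Ent_\mu(f)=\mu(f\log f)-\mu(f)\log\mu(f)$. Neither constant changes when $\mu$ is replaced by $\mu^{\otimes N}$. We ask how much of this property survives for the $N\ge2$ interacting particles in $\rr^d$ given by
\begin{equation}\label{system}
dX^N_t=\sqrt2\,dB_t-\nabla H_N(X^N_t)\,dt,\qquad
H_N(x)=\sum_{i=1}^NV(x_i)+\frac1{N-1}\sum_{i<j}W(x_i,x_j),
\end{equation}
whose equilibrium is $\mu^{(N)}=Z_N^{-1}e^{-H_N}dx$.

Malrieu \cite{Mal} treated convex potentials. Guillin, Liu, Wu and Zhang \cite{GLWZ} allowed $V$ to have several wells. Their main theorem is the bound $\rho_{LS}(\mu^{(N)})\ge\rho_{LS,m}(1-\gamma_0)^2$, where $\rho_{LS,m}$ is a log-Sobolev constant for one particle given the others and $\gamma_0<1$ measures the interaction. Its proof quotes two results: Wu's Lipschitz estimate for the Poisson equation \cite{Wu}, and Zegarlinski's theorem \cite{Zeg}, which carries out the passage from one particle to $N$.

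Other ways of making this passage are known under other hypotheses. Otto and Reznikoff \cite{OR} argue by induction on $N$, which requires log-Sobolev inequalities for marginals. Marton \cite{Mar} follows the Fokker--Planck flow, after proving an auxiliary log-Sobolev inequality. Recent work on mean field models tightens a defective inequality by means of a uniform Poincar\'e inequality \cite{Wang,GLNW}, or uses a two-scale decomposition \cite{BBD,Mon}.

Our goal is a proof of the theorem of \cite{GLWZ} that uses none of these results. Let $a\in\rr_+^N$ list the square roots of the partial Fisher informations of $f$. Averaging $f$ over the $i$-th particle removes at most $2a_i^2/\rho_{LS,m}$ of its entropy, and replaces $a$ by a vector below $a-a_iAe_i$, for an explicit symmetric matrix $A$ with unit diagonal. The form $Q(a)=\langle a,A^{-1}a\rangle$ satisfies
\begin{equation}\label{key}
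Q(a-a_iAe_i)=Q(a)-2a_i^2+a_i^2A_{ii}=Q(a)-a_i^2 .
\end{equation}
So the entropy removed by any number of averagings is at most $2Q(a)/\rho_{LS,m}$. This identity takes the place of Zegarlinski's theorem, and it gives the better constant $\rho_{LS,m}(1-\gamma_0)$.

Several ingredients are borrowed. Telescoping the entropy along conditional expectations is Zegarlinski's idea, and the gradient bound for one averaging is derived as in \cite{GLWZ}. The one-particle estimate is Wu's; we prove it by reflection coupling \cite{LR}, with a comparison function in the manner of Chen and Wang \cite{CW}. The inverse of a matrix like $A$ appears in \cite{OR} and in the covariance estimate of Menz and Otto \cite{Menz}. Finally, \eqref{key} is the classical energy identity of Gauss--Southwell relaxation for linear systems. What is new, to our knowledge, is its use to sum Zegarlinski's telescoping series.

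The paper is organized as follows. Section 2 states the three theorems of \cite{GLWZ}. The main one is Theorem \ref{LSI}, and its whole proof consists of Section 3 (one particle) and Section 5 (from one particle to $N$). Sections 4 and 6 treat the Poincar\'e inequality and the McKean--Vlasov equation, and are not used for Theorem \ref{LSI}.

\section{Main results}

\subsection{Framework and assumptions}
We assume that $Z_N<\infty$ for all $N\ge2$, and the following.
\begin{enumerate}
\item[(H1)] $V\in C^2(\rr^d)$, $\nabla^2V$ is bounded below, and $x\cdot\nabla V(x)\ge c_1|x|^2-c_2$ for some $c_1,c_2>0$.
\item[(H2)] $W\in C^2(\rr^d\times\rr^d)$ is symmetric and $\nabla^2W$ is bounded.
\item[(H3)] With $U_z=V+W(\cdot,z)$ and
\[
b_0(r)=\sup_{|x-y|=r,\ z\in\rr^d}-\Big\langle\frac{x-y}{|x-y|},\nabla U_z(x)-\nabla U_z(y)\Big\rangle,
\qquad \Lambda(r)=\frac14\int_0^rb_0(s)\,ds,
\]
the constant $c=c_{\Lip,m}:=\frac14\int_0^\infty s\,e^{\Lambda(s)}ds$ is finite.
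\end{enumerate}
These are the assumptions of \cite{GLWZ}, less an integrability condition on $W$ that we do not need. The function $b_0$ is a supremum of continuous functions, and $b_0(r)\le Kr$ for some $K$. Hence it is Borel, and bounded on bounded intervals.

We write $\mu_i=\mu_i(dx_i\,|\,x^{\hat i})$ for the conditional law under $\mu^{(N)}$ of $x_i$ given $x^{\hat i}=(x_j)_{j\ne i}$, and set
\[
\kappa=\sup_{x,y\in\rr^d,\ |z|=1}|\nabla^2_{x,y}W(x,y)z|,\qquad \gamma_0=c\,\kappa .
\]

\subsection{Uniform Poincar\'e inequality}
Let $\lambda_{1,m}$ be the infimum of $\lambda_1(\mu_i)$ over $N$, $i$ and $x^{\hat i}$.

\begin{thm}\label{PI}
One has $\lambda_{1,m}\ge1/c$. If $h>-\lambda_{1,m}$ and
\begin{equation}\label{offdiag}
\frac1{N-1}\big(1_{i\ne j}\nabla^2_{x,y}W(x_i,x_j)\big)_{1\le i,j\le N}\ge hI_{dN}\quad\text{on }(\rr^d)^N,
\end{equation}
then $\lambda_1(\mu^{(N)})\ge\lambda_{1,m}+h$.
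\end{thm}

\subsection{Uniform log-Sobolev inequality}

\begin{thm}[Main theorem]\label{LSI}
Suppose that $\rho_{LS}(\mu_i)\ge\rho_{LS,m}>0$ for all $i$ and $x^{\hat i}$, and that $\gamma_0<1$. Then
\[
\rho_{LS}(\mu^{(N)})\ge\rho_{LS,m}(1-\gamma_0).
\]
In particular $\rho_{LS}(\mu^{(N)})\ge\rho_{LS,m}(1-\gamma_0)^2$.
\end{thm}

\begin{rmk}
The factor $1-\gamma_0$ is optimal for every $N$. Take $d=1$, $V(x)=x^2/2$ and $W(x,y)=-\beta xy$ with $0\le\beta<1$. Then $b_0(r)=-r$, $c=\rho_{LS,m}=1$ and $\gamma_0=\beta$. The measure $\mu^{(N)}$ is Gaussian, and its log-Sobolev constant is the least eigenvalue of $\nabla^2H_N$, namely $1-\beta$.
\end{rmk}

\subsection{Exponential convergence of the McKean--Vlasov equation}
Let $\mathcal P_p$ be the set of probability measures on $\rr^d$ with finite $p$-th moment, and $W_p$ the Wasserstein distance. For $\nu=f\mu$ put $H(\nu|\mu)=\Ent_\mu(f)$ and $I(\nu|\mu)=\int|\nabla\sqrt f|^2d\mu$. With $\alpha$ the probability measure proportional to $e^{-V}dx$, the free energy and the mean field entropy are
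\[
E_f(\nu)=H(\nu|\alpha)+\frac12\iint W\,d\nu\,d\nu,\qquad H_W(\nu)=E_f(\nu)-\inf E_f ,
\]
where $E_f(\nu)=+\infty$ unless $H(\nu|\alpha)<\infty$. Write $(\nabla_xW\circledast\nu)(x)=\int\nabla_xW(x,y)\,d\nu(y)$. The mean field Fisher information is
\[
I_W(\nu)=\frac14\int\Big|\frac{\nabla p}p+\nabla V+\nabla_xW\circledast\nu\Big|^2d\nu
\]
if $\nu=p\,dx\in\mathcal P_2$ with $\nabla p\in L^1_{loc}$, and $+\infty$ otherwise. For $\nu_0\in\mathcal P_2$, the solution $\nu_t$ of the McKean--Vlasov equation is the law of the nonlinear diffusion
\begin{equation}\label{MV}
d\bar X_t=\sqrt2\,dB_t-\nabla V(\bar X_t)\,dt-(\nabla_xW\circledast\nu_t)(\bar X_t)\,dt .
\end{equation}

\begin{thm}\label{MKV}
Suppose that the hypotheses of Theorem \ref{LSI} hold for all $N$ with the same $\rho_{LS,m}$, and let $\rho_{LS}=\limsup_N\rho_{LS}(\mu^{(N)})\ge\rho_{LS,m}(1-\gamma_0)$. Then:
\begin{enumerate}
\item $H_W$ has exactly one minimizer $\nu_\infty$;
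\item $\rho_{LS}H_W(\nu)\le2I_W(\nu)$ for every probability measure $\nu$;
\item $\rho_{LS}W_2^2(\nu,\nu_\infty)\le2H_W(\nu)$ for every probability measure $\nu$;
\item $\frac12\rho_{LS}W_2^2(\nu_t,\nu_\infty)\le H_W(\nu_t)\le e^{-2\rho_{LS}t}H_W(\nu_0)$ for $\nu_0\in\mathcal P_2$ and $t\ge0$.
\end{enumerate}
\end{thm}

\section{Lipschitz estimate for the conditional distributions}

Call $U\in C^2(\rr^d)$ \emph{admissible} if
\[
-\Big\langle\frac{x-y}{|x-y|},\nabla U(x)-\nabla U(y)\Big\rangle\le b_0(|x-y|),\qquad x\ne y .
\]
Averages of the functions $U_z$ are admissible. This applies to the potential $\frac1{N-1}\sum_{j\ne i}U_{x_j}$ of $\mu_i$.

Since $c<\infty$, there is an $r_0$ with $b_0(r_0)<0$. Along a ray from the origin, the radial derivative of an admissible $U$ gains at least $|b_0(r_0)|$ over each step of length $r_0$. Thus $x\cdot\nabla U(x)\ge\varepsilon|x|^2-C|x|$ for some $\varepsilon,C>0$. It follows that $e^{-U}$ has Gaussian decay, and that the diffusion generated by $\LL=\Delta-\nabla U\cdot\nabla$ does not explode and has second moments that are locally bounded in time.

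\begin{lem}\label{one}
Let $U$ be admissible, and let $\sigma$ be the probability measure proportional to $e^{-U}dx$. Then $\lambda_1(\sigma)\ge1/c$, and for $g\in C_b^1(\rr^d)$ and Lipschitz $u$,
\begin{equation}\label{cov}
|\Cov_\sigma(g,u)|\le c\,\|u\|_{\Lip}\int|\nabla g|\,d\sigma .
\end{equation}
\end{lem}

\begin{proof}
Let $P_t$ be the semigroup of the diffusion, which is self-adjoint on $L^2(\sigma)$, and let $G_T=\int_0^TP_t\,dt$. We first show that
\begin{equation}\label{lip}
\|G_Tu\|_{\Lip}\le c\,\|u\|_{\Lip}.
\end{equation}
Run the diffusion $X_t$ from $x$ with noise $dB_t$, and a copy $Y_t$ from $y\ne x$ with the reflected noise $(I-2n_tn_t^{\mathsf T})\,dB_t$, where $n_t=(X_t-Y_t)/|X_t-Y_t|$. After they meet, set $Y_t=X_t$. Until then $r_t=|X_t-Y_t|$ has quadratic variation $8\,dt$ and drift at most $b_0(r_t)$. Define $\varphi$ by
\[
\varphi(0)=0,\qquad \varphi'(r)=\frac14e^{-\Lambda(r)}\int_r^\infty s\,e^{\Lambda(s)}ds .
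\]
Then $\varphi'$ is positive and locally Lipschitz, $\varphi'(0)=c$, and $4\varphi''+b_0\varphi'=-r$ almost everywhere. By the It\^o--Tanaka and occupation time formulas, $\varphi(r_t)+\int_0^tr_s\,ds$ is a nonnegative local supermartingale. Therefore
\[
|G_Tu(x)-G_Tu(y)|\le\|u\|_{\Lip}\,\ee\int_0^Tr_t\,dt\le\|u\|_{\Lip}\,\varphi(|x-y|).
\]
Cut the segment $[x,y]$ into $k$ equal pieces and use $k\varphi(r/k)\to cr$. This proves \eqref{lip}.

We may assume that $\sigma(u)=0$. Let $m_u$ be the spectral measure of $u$ for $-\LL$. Since $G_T^ku$ is centered, \eqref{lip} gives for all $k$
\[
\int\Big(\int_0^Te^{-\lambda t}dt\Big)^{2k}dm_u(\lambda)=\Var_\sigma(G_T^ku)\le c^{2k}\|u\|_{\Lip}^2\int|x|^2d\sigma .
\]
Letting $k\to\infty$ shows that $\int_0^Te^{-\lambda t}dt\le c$ on the support of $m_u$. Letting $T\to\infty$ shows that this support lies in $[1/c,\infty)$. Hence $\lambda_1(\sigma)\ge1/c$, and $P_Tu\to0$ in $L^2(\sigma)$.

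Finally, for $g\in C_c^\infty(\rr^d)$, symmetry of $P_t$ and an integration by parts give
\[
\int g\,(u-P_Tu)\,d\sigma=-\int\LL g\;G_Tu\,d\sigma=\int\nabla g\cdot\nabla G_Tu\,d\sigma .
\]
Apply \eqref{lip} and let $T\to\infty$ to obtain \eqref{cov}. Cutoff and mollification extend it to $g\in C_b^1$.
\end{proof}

\section{Uniform Poincar\'e inequality: proof of Theorem \ref{PI}}

Lemma \ref{one} gives $\lambda_{1,m}\ge1/c$. The rest is the argument of Ledoux \cite{Led} used in \cite{GLWZ}, which we include for completeness. Recall the dual form of the Poincar\'e inequality \cite[Proposition 4.8.3]{BGL}: a probability measure $\sigma=e^{-U}dx$ with generator $\LL=\Delta-\nabla U\cdot\nabla$ has $\lambda_1(\sigma)\ge\lambda>0$ if and only if $\int(\LL f)^2d\sigma\ge\lambda\int|\nabla f|^2d\sigma$ for all $f\in C_c^\infty$.

Write $\mu=\mu^{(N)}$ and $\LL_i=\Delta_i-\nabla_iH_N\cdot\nabla_i$, and let $f\in C_c^\infty((\rr^d)^N)$. The dual form for $\mu_i$ yields $\int(\LL_if)^2d\mu\ge\lambda_{1,m}\int|\nabla_if|^2d\mu$. For $i\ne j$ we have $\nabla_i\LL_jf=\LL_j\nabla_if-\nabla^2_{x_i,x_j}H_N\,\nabla_jf$, so two integrations by parts give
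\[
\int\LL_if\,\LL_jf\,d\mu=\int\|\nabla^2_{x_i,x_j}f\|_{HS}^2\,d\mu+\frac1{N-1}\int\langle\nabla_if,\nabla^2_{x,y}W(x_i,x_j)\nabla_jf\rangle\,d\mu .
\]
Summing over all $i,j$ and using \eqref{offdiag}, we get $\int(\sum_i\LL_if)^2d\mu\ge(\lambda_{1,m}+h)\int|\nabla f|^2d\mu$. This is the dual form for $\mu$.\qed

\section{Uniform log-Sobolev inequality: proof of Theorem \ref{LSI}}

Write $\mu=\mu^{(N)}$, $\rho=\rho_{LS,m}$ and $\theta=\gamma_0/(N-1)$. Let $\mathcal F$ be the set of $f\in C_b^1((\rr^d)^N)$ with $\inf f>0$. For $f\in\mathcal F$ let $\mu_if$ be its conditional expectation given $x^{\hat i}$, and define $a(f)\in\rr_+^N$ by
\[
a_j(f)=\Big(\int|\nabla_j\sqrt f|^2d\mu\Big)^{1/2}.
\]

\begin{lem}\label{step}
If $f\in\mathcal F$, then $\mu_if\in\mathcal F$, $a_i(\mu_if)=0$, and
\[
a_j(\mu_if)\le a_j(f)+\theta\,a_i(f)\qquad(j\ne i).
\]
\end{lem}

\begin{proof}
The function $g=\mu_if$ lies between $\inf f$ and $\sup f$ and does not depend on $x_i$. When $x^{\hat i}$ varies in a bounded set, the potential of $\mu_i$ changes by $O(1+|x_i|)$, and $\nabla_yW(x_i,x_j)=O(1+|x_i|)$. By Gaussian decay we may differentiate under the integral. So $g$ is $C^1$ and
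\[
\nabla_jg=\mu_i(\nabla_jf)-\frac1{N-1}\Cov_{\mu_i}\big(f,\nabla_yW(\cdot,x_j)\big).
\]
For each unit vector $z$, the function $z\cdot\nabla_yW(\cdot,x_j)$ is $\kappa$-Lipschitz. Hence \eqref{cov} gives
\[
|\nabla_jg|\le\mu_i(|\nabla_jf|)+\theta\,\mu_i(|\nabla_if|),
\]
and in particular $g\in\mathcal F$. By Cauchy--Schwarz, $\mu_i(|\nabla_kf|)\le2\sqrt g\,\mu_i(|\nabla_k\sqrt f|^2)^{1/2}$ for every $k$. Thus
\[
|\nabla_j\sqrt g|\le\mu_i(|\nabla_j\sqrt f|^2)^{1/2}+\theta\,\mu_i(|\nabla_i\sqrt f|^2)^{1/2},
\]
and it remains to take norms in $L^2(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LSI}]
Let $J=(1_{i\ne j})_{1\le i,j\le N}$ and $A=I-\theta J$. Since $\|\theta J\|=\gamma_0<1$, the matrix $A^{-1}=\sum_{k\ge0}(\theta J)^k$ has nonnegative entries and norm at most $(1-\gamma_0)^{-1}$. So on $\rr_+^N$ the form $Q(a)=\langle a,A^{-1}a\rangle$ is nondecreasing in each coordinate, and $0\le Q(a)\le|a|^2/(1-\gamma_0)$.

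Lemma \ref{step} says that $a(\mu_if)\le a(f)-a_i(f)Ae_i$ coordinatewise, where $e_i$ is the $i$-th basis vector of $\rr^N$. By \eqref{key},
\begin{equation}\label{Qdrop}
a_i(f)^2\le Q(a(f))-Q(a(\mu_if)).
\end{equation}
The log-Sobolev inequality for $\mu_i$ gives
\begin{equation}\label{Edrop}
\Ent_\mu(f)-\Ent_\mu(\mu_if)=\int\Ent_{\mu_i}(f)\,d\mu\le\frac2\rho\,a_i(f)^2 .
\end{equation}
Start from $f_0=f\in\mathcal F$ and put $f_{n+1}=\mu_{i_n}f_n$, where $i_n$ maximizes $a_i(f_n)$. Summing \eqref{Edrop} and \eqref{Qdrop}, we find
\begin{equation}\label{sum}
\frac\rho2\big(\Ent_\mu(f)-\Ent_\mu(f_n)\big)\le\sum_{k\ge0}\max_ia_i(f_k)^2\le Q(a(f))\le\frac1{1-\gamma_0}\int|\nabla\sqrt f|^2d\mu .
\end{equation}

It remains to see that $\Ent_\mu(f_n)\to0$. The series in \eqref{sum} converges and $0<f_n\le M:=\sup f$, so $\int|\nabla f_n|^2d\mu\le4M|a(f_n)|^2\to0$. On a ball $D$ the density of $\mu$ lies between two positive constants. The Poincar\'e inequality for Lebesgue measure on $D$ therefore gives
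\[
\Var_\mu(f_n)=\frac12\iint(f_n(x)-f_n(y))^2d\mu(x)\,d\mu(y)\le C_D\int|\nabla f_n|^2d\mu+M^2\mu(D^c),
\]
with $C_D$ independent of $n$. Let $n\to\infty$ and then enlarge $D$: we get $\Var_\mu(f_n)\to0$. Since $\log t\le t-1$ and $\mu(f_n)=\mu(f)$, we conclude that $\Ent_\mu(f_n)\le\Var_\mu(f_n)/\mu(f)\to0$.

Thus $\rho(1-\gamma_0)\Ent_\mu(f)\le2\int|\nabla\sqrt f|^2d\mu$ on $\mathcal F$. For $g\in C_b^1$, take $f=g^2+\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\section{Exponential convergence of the McKean--Vlasov equation}

As in \cite{GLWZ}, we let $N\to\infty$ in the inequalities for $\mu^{(N)}$. We avoid the large deviation results used there by applying the log-Sobolev inequality to the tensor powers of a stationary measure; compare \cite{DGPS}.

Write $\rho_N=\rho_{LS}(\mu^{(N)})$. We use three standard consequences of the log-Sobolev inequality. For a probability measure $\eta$ on $(\rr^d)^N$, and $\eta_t$ the law of \eqref{system} started from $\eta$,
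\begin{gather}
\rho_NH(\eta|\mu^{(N)})\le2I(\eta|\mu^{(N)}),\qquad \rho_NW_2^2(\eta,\mu^{(N)})\le2H(\eta|\mu^{(N)}),\label{std}\\
H(\eta_t|\mu^{(N)})\le e^{-2\rho_Nt}H(\eta|\mu^{(N)}).\label{decay}
\end{gather}
The first follows by density, the second is the Otto--Villani theorem \cite{OV,BoGL}, and the third is \cite[Theorem 5.2.1]{BGL}.

\subsection{A stationary measure}

\begin{lem}\label{fixed}
If $\gamma_0<1$, there is $\nu_\infty\in\mathcal P_2$ with $I_W(\nu_\infty)=0$.
\end{lem}

\begin{proof}
We use the contraction argument of \cite{GLWZ}. For $\nu\in\mathcal P_1$ the potential $U^\nu=V+\int[W(\cdot,y)-W(0,y)]\,d\nu(y)$ is admissible. Let $\Phi(\nu)\in\mathcal P_2$ be proportional to $e^{-U^\nu}dx$. Given $\nu,\nu'\in\mathcal P_1$, the function $u=U^{\nu'}-U^\nu$ has $\|u\|_{\Lip}\le\kappa W_1(\nu,\nu')$. For $0\le s\le1$, let $\sigma_s$ be the probability measure with the admissible potential $U^\nu+su$. If $g\in C_b^1$ and $|\nabla g|\le1$, then \eqref{cov} gives
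\[
\Big|\frac d{ds}\sigma_s(g)\Big|=|\Cov_{\sigma_s}(g,u)|\le\gamma_0W_1(\nu,\nu').
\]
By Kantorovich duality, $\Phi$ is a strict contraction of the complete space $(\mathcal P_1,W_1)$. Its fixed point has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{MKV}}
By (H1), $\alpha$ has Gaussian decay, so $H(\nu|\alpha)<\infty$ forces $\nu\in\mathcal P_2$. By (H2), $W$ grows at most quadratically. For exchangeable $\eta$ with finite second moment, the definition of $\mu^{(N)}$ gives
\begin{equation}\label{split}
\frac1NH(\eta|\mu^{(N)})=\frac1NH(\eta|\alpha^{\otimes N})+\frac12\int W(x_1,x_2)\,d\eta+z_N,
\end{equation}
where $z_N=\frac1N\log Z_N-\log\int e^{-V}dx$. For $\eta=\nu^{\otimes N}$ the right side is $E_f(\nu)+z_N$, and the left side is nonnegative. Hence $\inf E_f$ is finite, and for $\nu\in\mathcal P_2$,
\begin{equation}\label{prod}
\frac1NH(\nu^{\otimes N}|\mu^{(N)})=H_W(\nu)+\delta_N,\qquad\delta_N:=z_N+\inf E_f\ge0 .
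\end{equation}

\medskip\noindent\textbf{(2).}
Let $\nu=p\,dx$ satisfy $I_W(\nu)<\infty$. The gradient in $x_i$ of $\log(d\nu^{\otimes N}/d\mu^{(N)})$ is $(\nabla p/p+\nabla V+\nabla_xW\circledast\nu)(x_i)+R_i^\nu(x)$, where
\[
R_i^\nu(x)=\frac1{N-1}\sum_{j\ne i}\big[\nabla_xW(x_i,x_j)-(\nabla_xW\circledast\nu)(x_i)\big].
\]
Under $\nu^{\otimes N}$ and given $x_i$, the summands are independent and centered. Thus
\begin{equation}\label{fluct}
\int|R_i^\nu|^2d\nu^{\otimes N}\le\frac{\kappa^2}{N-1}\int|y|^2d\nu(y),
\end{equation}
and $\frac1NI(\nu^{\otimes N}|\mu^{(N)})=I_W(\nu)+O(1/N)$. By \eqref{std} and \eqref{prod},
\[
\rho_N\big(H_W(\nu)+\delta_N\big)\le2I_W(\nu)+O(1/N).
\]
Since $\delta_N\ge0$, this proves (2). Now take $\nu=\nu_\infty$ from Lemma \ref{fixed}. As $\inf_N\rho_N>0$ by Theorem \ref{LSI}, we obtain $H_W(\nu_\infty)=0$ and $\delta_N\to0$.

\medskip\noindent\textbf{(1) and (3).}
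Let $H_W(\nu)<\infty$. We have $\sqrt N\,W_2(\nu,\nu_\infty)\le W_2(\nu^{\otimes N},\nu_\infty^{\otimes N})$. The triangle inequality through $\mu^{(N)}$, with \eqref{std} and \eqref{prod}, yields
\[
\sqrt{\rho_N/2}\;W_2(\nu,\nu_\infty)\le\sqrt{H_W(\nu)+\delta_N}+\sqrt{\delta_N}.
\]
Letting $N\to\infty$ gives (3), and (3) shows that $\nu_\infty$ is the only minimizer.

\medskip\noindent\textbf{(4).}
The first inequality is (3). For the second, assume $H_W(\nu_0)<\infty$ and start \eqref{system} from $\eta=\nu_0^{\otimes N}$. Following Sznitman \cite{Szn}, let $\bar X^N$ consist of $N$ independent copies of \eqref{MV}, with the same initial values and Brownian motions as $X^N$. We have $\nabla^2H_N\ge-KI$ with $K$ independent of $N$, so
\[
\frac d{dt}|X_t^N-\bar X_t^N|^2\le(2K+1)|X_t^N-\bar X_t^N|^2+\sum_i|R_i^{\nu_t}(\bar X_t^N)|^2 .
\]
The second moment of $\nu_t$ is locally bounded in $t$. By \eqref{fluct}, Gronwall's lemma and exchangeability, each particle is within $O(N^{-1/2})$ of its copy in $L^2$ at time $t$. Hence the first marginal $\eta_t^1$ converges weakly to $\nu_t$, and $\int W(x_1,x_2)\,d\eta_t\to\iint W\,d\nu_t\,d\nu_t$.

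Relative entropy with respect to a product measure is superadditive, so $\frac1NH(\eta_t|\alpha^{\otimes N})\ge H(\eta_t^1|\alpha)$. Then \eqref{split}, \eqref{decay} and \eqref{prod} give
\[
H(\eta_t^1|\alpha)+\frac12\int W(x_1,x_2)\,d\eta_t-\inf E_f+\delta_N\le e^{-2\rho_Nt}\big(H_W(\nu_0)+\delta_N\big).
\]
Let $N\to\infty$ along a subsequence on which $\rho_N\to\rho_{LS}$. Lower semicontinuity of $H(\cdot|\alpha)$ yields $H_W(\nu_t)\le e^{-2\rho_{LS}t}H_W(\nu_0)$.\qed

\begin{thebibliography}{99}

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BBD} R. Bauerschmidt, T. Bodineau and B. Dagallier, A criterion on the free energy for log-Sobolev inequalities in mean-field particle systems, arXiv:2503.24372.

\bibitem{BoGL} S. Bobkov, I. Gentil and M. Ledoux, Hypercontractivity of Hamilton--Jacobi equations, \emph{J. Math. Pures Appl.} 80 (2001).

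\bibitem{CW} M.-F. Chen and F.-Y. Wang, Estimation of spectral gap for elliptic operators, \emph{Trans. Amer. Math. Soc.} 349 (1997).

\bibitem{DGPS} M. G. Delgadino, R. S. Gvalani, G. A. Pavliotis and S. A. Smith, Phase transitions, logarithmic Sobolev inequalities, and uniform-in-time propagation of chaos for weakly interacting diffusions, arXiv:2112.06304.

\bibitem{GLNW} A. Guillin, W. Liu, B. Nectoux and L. Wu, From one particle to $N$ particles: uniform transport-information and log-Sobolev inequalities for Coulomb gases on the torus, arXiv:2610.35350.

\bibitem{GLWZ} A. Guillin, W. Liu, L. Wu and C. Zhang, Uniform Poincar\'e and logarithmic Sobolev inequalities for mean field particle systems, \emph{Ann. Appl. Probab.} 32 (2022); arXiv:1909.07051.

\bibitem{Led} M. Ledoux, Logarithmic Sobolev inequalities for unbounded spin systems revisited, \emph{S\'eminaire de Probabilit\'es XXXV}, Lecture Notes in Math. 1755, Springer, 2001.

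\bibitem{LR} T. Lindvall and L. C. G. Rogers, Coupling of multidimensional diffusions by reflection, \emph{Ann. Probab.} 14 (1986).

\bibitem{Mal} F. Malrieu, Logarithmic Sobolev inequalities for some nonlinear PDE's, \emph{Stochastic Process. Appl.} 95 (2001).

\bibitem{Mar} K. Marton, An inequality for relative entropy and logarithmic Sobolev inequalities in Euclidean spaces, \emph{J. Funct. Anal.} 264 (2013); arXiv:1206.4868.

\bibitem{Menz} G. Menz, A Brascamp--Lieb type covariance estimate, arXiv:1402.5160.

\bibitem{Mon} P. Monmarch\'e, Equivalence between $N$-particle log-Sobolev inequalities and non-linear {\L}ojasiewicz inequalities for a class of mean field systems, arXiv:2609.06574.

\bibitem{OR} F. Otto and M. G. Reznikoff, A new criterion for the logarithmic Sobolev inequality and two applications, \emph{J. Funct. Anal.} 243 (2007).

\bibitem{OV} F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, \emph{J. Funct. Anal.} 173 (2000).

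\bibitem{Szn} A.-S. Sznitman, Topics in propagation of chaos, Lecture Notes in Math. 1464, Springer, 1991.

\bibitem{Wang} S. Wang, Uniform log-Sobolev inequalities for mean field particles with flat-convex energy, arXiv:2408.03283.

\bibitem{Wu} L. Wu, Gradient estimates of Poisson equations on Riemannian manifolds and applications, \emph{J. Funct. Anal.} 257 (2009).

\bibitem{Zeg} B. Zegarlinski, Dobrushin uniqueness theorem and logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 105 (1992).

\end{thebibliography}
\end{document}
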